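\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cliques in diameter graphs via triangular patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_d(k,n)$ be the largest number of $k$-cliques in the diameter graph of $n$ points in $\bR^d$. Special cases of this function are the subject of the Hopf--Pannwitz theorem and of the conjectures of V\'azsonyi and Schur, and Kalai asked for its behaviour in general. For $k>(d+1)/2$, Frankl and Kupavskii predicted the order of magnitude $n^{d-k+1}$.

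We show that this prediction is too large by a factor of $n$ until $k$ exceeds $2d/3$. More precisely, we prove that
$$F_d(k,n)=\Theta_d(n^{d-k})\qquad\text{for } d/2\le k\le 2d/3,$$
and we obtain the order of magnitude of $F_d(k,n)$ for all fixed $d$ and $k$. The proof adapts the forbidden triangular patterns that Milojevi\'c, Sudakov and Tomon introduced for incidence problems, and classifies the configurations in which such a pattern is as long as the dimension allows.
\end{abstract}

\section{Introduction}

One of the oldest results of combinatorial geometry, due to Hopf and Pannwitz \cite{HP}, says that the largest distance among $n$ points in the plane occurs at most $n$ times. V\'azsonyi conjectured that the corresponding bound in $\bR^3$ is $2n-2$, which was proved independently by Gr\"unbaum \cite{G}, Heppes \cite{H} and Straszewicz \cite{St}. These results imply Borsuk's conjecture for finite sets in dimensions two and three. From dimension four on, the construction of Lenz, in which points are placed on orthogonal circles, gives quadratically many diameters. Here Erd\H{o}s \cite{E} found the asymptotics of the maximum, and Swanepoel \cite{Sw} found its exact value for large $n$.

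The \emph{diameter graph} of a finite set $P\subset\bR^d$ of diameter $1$ has vertex set $P$, and two points are adjacent if their distance is $1$. Its cliques are the regular unit simplices spanned by $P$, and they form the \emph{diameter complex} of $P$. We write $F_d(k,n)$ for the maximum number of cliques with $k$ vertices in the diameter graph of $n$ points in $\bR^d$.

Schur, Perles, Martini and Kupitz \cite{SPMK} showed that $F_d(d+1,n)=1$, and Schur conjectured that $F_d(d,n)=n$ for $n>d$. Following progress by Mori\'c and Pach \cite{MP}, this was proved by Kupavskii and Polyanskii \cite{KP}. Kupavskii \cite{K} determined $F_4(3,n)$ for large $n$, which turns out to be quadratic. In his survey on Borsuk's problem, Kalai \cite{Kalai} asked for the maximum number of faces of each dimension in a diameter complex, that is, for $F_d(k,n)$ in general.

\subsection{The order of magnitude}

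If $k\le d/2$, then the Lenz construction gives $F_d(k,n)=\Theta_d(n^k)$. For larger $k$, Frankl and Kupavskii \cite{FK} used cuttings to prove that $F_d(k,n)=O_{d,\eps}(n^{d/2+\eps})$ for every $\eps>0$, and that $F_5(3,n)=\Theta(n^2)$. They conjectured that
\begin{equation}\label{eq:FK}
F_d(k,n)=O_d(n^{d-k+1}),
\end{equation}
with the better bound $O_d(n^{d-k})$ in the exceptional case $k=(d+1)/2$, and they stated that these bounds would be sharp. Our main result shows that the exceptional behaviour continues all the way to $k=2d/3$.

\begin{theorem}\label{thm:main}
Let $d$ and $k\ge2$ be integers with $d/2\le k\le 2d/3$. Then $F_d(k,n)=\Theta_d(n^{d-k})$.
\end{theorem}

For instance, a diameter graph in $\bR^6$ contains only $O(n^2)$ copies of $K_4$, where the predicted order was $n^3$. The range in Theorem~\ref{thm:main} cannot be extended, since a variant of the Lenz construction has $\Omega_d(n^{d-k+1})$ cliques as soon as $k>2d/3$. The bound (\ref{eq:FK}) is a by-product of the first step of our proof, so we get the following answer to Kalai's question up to constant factors.

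\begin{theorem}\label{thm:all}
For all integers $2\le k\le d$,
$$F_d(k,n)=\begin{cases}
\Theta_d(n^{k}) &\text{if } k\le d/2,\\
\Theta_d(n^{d-k}) &\text{if } d/2\le k\le 2d/3,\\
\Theta_d(n^{d-k+1}) &\text{if } 2d/3<k\le d.
\end{cases}$$
\end{theorem}

\subsection{Triangular patterns}

Our starting point is the approach of Milojevi\'c, Sudakov and Tomon \cite{MST} to point-hyperplane incidences. They observed that every step of a triangular pattern of incidences and non-incidences uses up a dimension, so that long patterns are forbidden. A combinatorial argument then finds such a pattern whenever there are too many incidences, and no space partitioning is needed.

We apply this idea to the vertices of a clique and the ways of moving it slightly within $P$. A triangular pattern is now a sequence of moves and vertices, in which each move displaces its own vertex and fixes the earlier ones. For a suitable choice of the moves, each step uses up one of the $d-k+1$ dimensions normal to the clique. If there are many more than $n^{d-k}$ cliques, then the pattern can be continued until all these dimensions are used, and most of our work goes into showing how restrictive this is.

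To find the moves, we use the fact that every large point set contains an almost straight angle, see Erd\H{o}s and F\"uredi \cite{EF}. Discarding the cliques which do not lie between two others is in the spirit of Perles's well-known proof of the Hopf--Pannwitz theorem.

\medskip
\noindent\textbf{Paper organization:} Section~\ref{sec:patterns} introduces moves and triangular patterns, and illustrates them on V\'azsonyi's problem. The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. The lower bounds are given in Section~\ref{sec:constructions}, and we finish with some remarks.

\section{Triangular patterns of moves and illustration in dimension $3$}\label{sec:patterns}

Fix $2\le k\le d$ and put $m=d-k+1$. From now on, a \emph{clique} is an ordered tuple $X=(x_1,\dots,x_k)$ of points of $P$ with pairwise distances $1$. Given $X$, let $L$ be the span of the vectors $x_i-x_j$, and let $N=L^\perp$, so that $\dim N=m$. Let $\rho_i$ be the vector from $x_i$ to the centroid of $X$. For distinct $i,j,l$ we have
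\begin{equation}\label{eq:rho}
\ip{\rho_i}{x_j-x_i}=\tfrac12,\qquad \ip{\rho_l}{x_j-x_i}=0,\qquad \ip{\rho_i}{\rho_j}=-\tfrac1{2k}.
\end{equation}
The assumption on the diameter says that $q(x,y)=1-|x-y|^2$ is nonnegative on $P\times P$. We use it only through the following lemma.

\begin{lemma}\label{lem:basic}
Let $X$, $X+\Delta$ and $X+\Gamma$ be cliques. For $i\ne j$, write $q_{ij}=q(x_i+\Delta_i,x_j)$.
\begin{itemize}
\item[(i)] We have $q_{ij}+q_{ji}=-2\ip{\Delta_i}{\Delta_j}$. Hence $\ip{\Delta_i}{\Delta_j}\le0$ and $0\le q_{ij}\le2|\Delta_i||\Delta_j|$.
\item[(ii)] If $\Gamma_i=0$, then $2\ip{\Delta_i}{\Gamma_j}\ge-q_{ij}$. If also $\Delta_j=0$, then $\ip{\Delta_i}{\Gamma_j}\ge0$.
\item[(iii)] We have $2\ip{\Delta_i}{x_j-x_i}=|\Delta_i|^2+q_{ij}$. Hence the orthogonal projection of $\Delta_i$ to $L$ is $|\Delta_i|^2\rho_i-\sum_{j\ne i}q_{ij}\rho_j$.
\end{itemize}
\end{lemma}
\begin{proof}
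Since $q(x_i,x_j)=0$, expanding the squares gives
$$2\ip{\Delta_i}{\Gamma_j}=q(x_i+\Delta_i,x_j+\Gamma_j)-q(x_i+\Delta_i,x_j)-q(x_i,x_j+\Gamma_j).$$
The first term on the right vanishes if $\Gamma=\Delta$, and the last one vanishes if $\Gamma_i=0$. This proves (i) and (ii). For (iii), expand $q_{ij}$ and use (\ref{eq:rho}).
\end{proof}

\subsection{Finding moves}

Some vectors are \emph{$\eps$-aligned} if either they are all zero, or they are all nonzero and their pairwise angles are at most $\eps$. For cliques $X,Y$ and $i\ne j$, let $\delta_{ij}(X,Y)$ be the shortest vector from a point of the line $x_ix_j$ to a point of the line $y_iy_j$. Note that $\delta_{ij}(Y,X)=-\delta_{ij}(X,Y)$.

\begin{definition}\label{def:move}
An \emph{$\eps$-move} $D$ of a clique $X$ consists of four cliques $X+\Delta^t$, $t\in\{\pm1,\pm2\}$, and a nonempty set $S(D)\subseteq[k]$, called its \emph{support}, such that the following hold.
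\begin{itemize}
\item[(a)] For each $t$, we have $\Delta_i^t\ne0$ if and only if $i\in S(D)$.
\item[(b)] For all $i,j\in S(D)$, possibly equal, the four vectors $\operatorname{sgn}(t)(\Delta_i^t,\Delta_j^t)\in\bR^{2d}$ are $\eps$-aligned.
\item[(c)] For each $i$, the \emph{scale} $s_i(D)=\max\{|\Delta_i^{1}|,|\Delta_i^{-1}|\}$ is at most $\eps\max\{|\Delta_i^{2}|,|\Delta_i^{-2}|\}$.
\item[(d)] For all $i\ne j$, the vectors $\delta_{ij}(X,X+\Delta^1)$ and $-\delta_{ij}(X,X+\Delta^{-1})$ are $\eps$-aligned.
\end{itemize}
We say that $D$ \emph{fixes} the indices outside $S(D)$. The vectors $\Delta_i^t=\Delta_i^t(D)$ are the \emph{displacements} of $i$ in $D$.
\end{definition}

\begin{lemma}\label{lem:ramsey}
For every $0<\eps<1$ there is $C=C(d,\eps)$ with the following property. If $h\le k$ and an $n$-point set has more than $Cn^h$ cliques, then there is a clique $X$ such that every set of at most $h$ indices is fixed by some $\eps$-move of $X$.
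\end{lemma}
\begin{proof}
First we find $R=R(d,\eps)$ such that any $R$ distinct cliques include a clique together with an $\eps$-move of it. Order the cliques. Colour a pair $Y<Z$ by recording, for each of the vectors $(z_i-y_i,z_j-y_j)$ and $\delta_{ij}(Y,Z)$, whether it is zero and, if not, its cell in a fixed finite partition of the directions into cells of angular diameter at most $\eps$. By Ramsey's theorem, for large $R$ there is a monochromatic sequence $Y^1<\dots<Y^M$ with $M\ge 2+8k/\eps$. Any two of its members differ on the same set $S$ of indices.

For $i\in S$, every step $y_i^{a+1}-y_i^a$ makes an angle of at most $\eps$ with $y_i^M-y_i^1$. So the lengths of the steps add up to at most $2|y_i^M-y_i^1|$. By averaging, there is $1<a<M$ with
$$\sum_{i\in S}\frac{|y_i^{a+1}-y_i^a|+|y_i^a-y_i^{a-1}|}{|y_i^M-y_i^1|}\le\frac{4k}{M-2}\le\frac\eps2.$$
Then $Y^1,Y^{a-1},Y^{a+1},Y^M$, indexed by $t=-2,-1,1,2$, form an $\eps$-move of $Y^a$.

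Now let $J$ be a set of at most $h$ indices, and divide the cliques into at most $n^h$ classes according to their entries in $J$. Each class contains fewer than $R$ cliques that have no $\eps$-move fixing $J$. Thus $C=2^kR$ suffices.
\end{proof}

All our upper bounds are proved by contradiction, in the following setting. Suppose that $F_d(k,n)$ is not $O(n^h)$, so that in particular $h<k$. Lemma~\ref{lem:ramsey} gives a sequence of point sets, each with a clique and at most $2^k$ of its $\eps$-moves, where $\eps\to0$. After applying isometries, the clique $X$ is the same throughout. We keep one move for each inclusion-minimal support that occurs, and pass to a subsequence on which the supports do not change. Denote the resulting family of moves by $\cD$. Call a set of indices a \emph{cover} if it meets the support of every move in $\cD$. Then
\begin{equation}\label{eq:family}
\text{no support in $\cD$ contains another, and every cover has more than $h$ elements.}
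\end{equation}
From here on, all moves belong to $\cD$, and limits and the symbols $O,o$ refer to this sequence. Only finitely many quantities are considered. Passing to a further subsequence, we may therefore assume that each of them is either always or never zero, that all unit vectors converge, and that all ratios of positive quantities converge in $[0,\infty]$. We also discard finitely many terms whenever needed.

Write $\widehat v=v/|v|$. For $i\in S(D)$, the \emph{direction} of $i$ in $D$ is $u_i(D)=\lim\widehat\Delta_i^1$. By (b), we have $\widehat\Delta_i^t\to\operatorname{sgn}(t)u_i(D)$ for every $t$. All scales tend to zero by (c), so Lemma~\ref{lem:basic}(i) and (iii), applied with $t=1$, show that
$$u_i(D)\in N.$$
In turn, $|\Delta_i^t|\le2\ip{\widehat\Delta_i^t}{x_j-x_i}$ shows that all displacements tend to zero. Finally, by (b), if $s_j(D)=O(s_i(D))$ then $|\Delta_j^t|=O(|\Delta_i^t|)$ for every $t$, and the same is true with $o$ in place of $O$.

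\subsection{Triangular patterns}

\begin{lemma}\label{lem:orth}
Let $i\in S(D)\setminus S(E)$ and $j\in S(E)$. If $s_j(D)=O(s_j(E))$, then $u_i(D)\perp u_j(E)$. In particular, this holds if $D$ fixes $j$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the longest displacement of $j$ in $E$, so that $s_j(D)=o(|\Gamma|)$. By Lemma~\ref{lem:basic}(i) and (ii), we have $\ip{\widehat\Delta_i^{t}(D)}{\widehat\Gamma}\ge-s_j(D)/|\Gamma|$ for $t=\pm1$. In the limit, both $\ip{u_i(D)}{u_j(E)}$ and its negative are nonnegative.
\end{proof}

The next lemma plays the role of the forbidden pattern lemma of \cite{MST}.

\begin{lemma}\label{lem:triangular}
Let $\cE\subseteq\cD$, and let $I\subseteq[k]$ meet every support in $\cE$. Then there are moves $E_1,\dots,E_r\in\cE$ and distinct indices $y_a\in I\cap S(E_a)$ such that $\{y_1,\dots,y_r\}$ meets every support in $\cE$, and the directions $u_{y_a}(E_a)$ are pairwise orthogonal.
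\end{lemma}
\begin{proof}
Suppose that $y_1,\dots,y_{a-1}$ have been chosen. If no move in $\cE$ fixes all of them, we stop. Otherwise, let $E_a$ be such a move with $\max_{y\in I}s_y(E_a)$ of the smallest order of magnitude, and let $y_a\in I$ attain this order. For $a<b$, the move $E_b$ fixes $y_a$ and was a candidate in step $a$. Hence $s_{y_b}(E_a)=O(s_{y_b}(E_b))$, and Lemma~\ref{lem:orth} applies.
\end{proof}

Taking $\cE=\cD$ and $I=[k]$, we get a cover with at most $\dim N=m$ elements. For $h=m$ this contradicts (\ref{eq:family}), which proves (\ref{eq:FK}).

\subsection{The critical case}

In the rest of this section and in Section~\ref{sec:upper} we take $h=m-1$, so that every cover has at least $m$ elements. Then the patterns of Lemma~\ref{lem:triangular} fill $N$, and this leaves no room for a move to bend within $N$. For $i\in S(D)$, we measure the bending by
$$w_i(D)=\tfrac12\big(\widehat\Delta_i^{1}+\widehat\Delta_i^{-1}\big).$$
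This vector is nonzero, as it has a positive inner product with $x_j-x_i$ for $j\neq i$. We say that $D$ is \emph{free at} $i\in S(D)$ if $q(x_i+\Delta_i^t,x_j)=o(|\Delta_i^t|^2)$ for all $t$ and all $j\ne i$. By Lemma~\ref{lem:basic}(i), this happens in each of the following two cases:
\begin{equation}\label{eq:free}
S(D)=\{i\};\qquad\text{or}\qquad S(D)=\{i,j\},\ \ u_i(D)\perp u_j(D),\ \ s_j(D)=O(s_i(D)).
\end{equation}

\begin{lemma}\label{lem:bend}
If $D$ is free at $i$, then $\widehat w_i(D)\to\widehat\rho_i$ and $|w_i(D)|=O(s_i(D))$.
\end{lemma}
\begin{proof}
Let $\omega=\lim\widehat w_i(D)$. By (\ref{eq:family}), we can apply Lemma~\ref{lem:triangular} to the moves fixing $i$, with $I=[k]\setminus S(D)$. As $\{i,y_1,\dots,y_r\}$ is a cover, we have $r\ge m-1$. By Lemma~\ref{lem:orth}, the directions $u_{y_a}(E_a)$ are orthogonal to $u_i(D)$, so together with $u_i(D)$ they span $N$.

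Lemma~\ref{lem:basic}(ii) gives $\ip{w_i(D)}{\Delta_{y_a}^{\pm1}(E_a)}\ge0$, and hence $\omega\perp u_{y_a}(E_a)$. Also, $w_i(D)$ is orthogonal to $\widehat\Delta_i^1-\widehat\Delta_i^{-1}$, and hence $\omega\perp u_i(D)$. Thus $\omega\in L$. By Lemma~\ref{lem:basic}(iii), the projection of $w_i(D)$ to $L$ is $\frac12(|\Delta_i^1|+|\Delta_i^{-1}|)(\rho_i+o(1))$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:twofree}
If $D$ is free at $i$ and $E$ is free at $j$, then $i\in S(E)$ or $j\in S(D)$.
\end{lemma}
\begin{proof}
Otherwise $i\ne j$, and Lemma~\ref{lem:basic}(ii) gives $\ip{w_i(D)}{w_j(E)}\ge0$. By Lemma~\ref{lem:bend} we get $\ip{\rho_i}{\rho_j}\ge0$, contradicting (\ref{eq:rho}).
\end{proof}

As an illustration, take $d=3$ and $k=2$, so that $m=2$. If the number of diameters were not $O(n)$, then neither $\{1\}$ nor $\{2\}$ would be a cover. So there would be moves with supports $\{1\}$ and $\{2\}$, which is impossible by Lemma~\ref{lem:twofree}. This recovers V\'azsonyi's bound up to a constant factor.

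\section{Proof of the upper bound}\label{sec:upper}

In this section, we prove that $F_d(k,n)=O_d(n^{m-1})$ if $k\le2d/3$, which is equivalent to $k\le2m-2$. We assume the contrary and work with the family $\cD$ for $h=m-1$. First we show that $\cD$ is governed by a graph on $[k]$ with $m$ edges, and that only one such graph is compatible with Lemma~\ref{lem:twofree}. A finer analysis then excludes this graph.

\subsection{The graph of elementary moves}

\begin{lemma}\label{lem:coarsen}
Let $i,j\in S(D)$, and suppose that $u_i(D)$ and $u_j(D)$ are not parallel. Then there is a move $E$ with $u_i(E)=\pm u_i(D)$ and $s_i(D)=o(s_i(E))$.
\end{lemma}
\begin{proof}
Let $U$ be the plane spanned by $u_i(D)$ and $u_j(D)$. Let $\cE$ consist of the moves $E\ne D$ with $s_i(E)=O(s_i(D))$ and $s_j(E)=O(s_j(D))$. By Lemma~\ref{lem:orth},
\begin{equation}\label{eq:perpU}
u_y(E)\perp U\quad\text{for all $E\in\cE$ and $y\in S(E)\setminus S(D)$.}
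\end{equation}
So Lemma~\ref{lem:triangular}, applied with $I=[k]\setminus S(D)$, gives a set $Y\subseteq I$ of at most $m-2$ indices that meets every support in $\cE$. Every move fixing both $i$ and $j$ lies in $\cE$. Hence $J=Y\cup\{i,j\}$ is a cover, and $|J|=m$.

For each $z\in J$, the set $J\setminus\{z\}$ is too small to be a cover, so there is a move $E_z$ with $S(E_z)\cap J=\{z\}$. By Lemma~\ref{lem:orth}, the vectors $\nu_z=u_z(E_z)$ form an orthonormal basis of $N$. By (\ref{eq:perpU}) we have $\nu_y\perp U$ for $y\in Y$, so $\nu_i$ and $\nu_j$ span $U$.

The move $E_i$ differs from $D$ because it fixes $j$, and it is not in $\cE$ because it fixes $Y$. Therefore $s_i(D)=o(s_i(E_i))$. Lemma~\ref{lem:orth} now gives $u_j(D)\perp\nu_i$, so $u_j(D)=\pm\nu_j$. By symmetry $u_i(D)=\pm\nu_i$, and we can take $E=E_i$.
\end{proof}

Call a move \emph{elementary} if all its directions are parallel, and call the line they span its \emph{axis}. By Lemma~\ref{lem:basic}(i), the support of an elementary move consists either of one index, or of two indices with opposite directions. Let $G$ be the graph on $[k]$ whose edges are the supports of the elementary moves, where a singleton counts as a loop. By (\ref{eq:family}), the vertex of a loop lies in no other support. We say that a move \emph{uses} an edge of $G$ if one of its directions lies on the axis of that edge.

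\begin{lemma}\label{lem:graph}
The graph $G$ has exactly $m$ edges, and their axes are pairwise orthogonal. Moreover, the following hold.
\begin{itemize}
\item[(i)] Every direction $u_i(D)$ lies on the axis of an edge containing $i$.
\item[(ii)] Every edge has an endpoint that lies in the support of every move using this edge.
\item[(iii)] If $\{c,i\}$ and $\{c,j\}$ are distinct edges, then there is a move $D_{ij}$ with support $\{i,j\}$, in which the directions of $i$ and $j$ lie on the axes of $\{c,i\}$ and $\{c,j\}$, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
Starting from $D$, apply Lemma~\ref{lem:coarsen} as long as the current move is not elementary. The order of the scale of $i$ increases in each step, so the process ends. This proves (i).

Of two distinct edges, each contains an index outside the other, so their axes are orthogonal by Lemma~\ref{lem:orth}. On the other hand, Lemma~\ref{lem:triangular} with $\cE=\cD$ and $I=[k]$ provides $m$ orthogonal directions. By (i), there are exactly $m$ axes.

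Statement (ii) is clear for loops. If it fails for $\{i,j\}$, then this edge is used by a move $D$ fixing $j$ and by a move $E$ fixing $i$. By (i), both $u_i(D)$ and $u_j(E)$ lie on its axis, contradicting Lemma~\ref{lem:orth}.

For (iii), take $c$ together with an endpoint as in (ii) of each of the other $m-2$ edges. Some move fixes these at most $m-1$ indices. It uses no edge other than $\{c,i\}$ and $\{c,j\}$, so by (i) its support is contained in $\{i,j\}$ and its directions are as claimed. By (\ref{eq:family}), the support is not a singleton.
\end{proof}

\begin{proposition}\label{prop:claw}
Apart from isolated vertices, $G$ is the vertex-disjoint union of a star with three edges and a matching with $m-3$ edges.
\end{proposition}
\begin{proof}
By (\ref{eq:free}), the move of each loop and each move $D_{ij}$ is free at some index. By Lemma~\ref{lem:twofree}, no two of these moves have disjoint supports. Since $G$ has $m$ edges and at most $2m-2$ vertices,
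\begin{equation}\label{eq:excess}
\#\{\text{loops}\}+\sum_v\max\{\deg v-1,0\}\ge2,
\end{equation}
where loops do not count towards degrees. If there is a loop, then (\ref{eq:excess}) gives a second loop or a move $D_{ij}$, whose support is disjoint from the first loop. So there are no loops.

Two adjacent vertices $c$ and $i$ cannot both have degree at least two. Otherwise, by Lemma~\ref{lem:graph}(iii), the edge $\{c,i\}$ is used by a move fixing $c$ and by a move fixing $i$, contrary to Lemma~\ref{lem:graph}(ii). Hence every component of $G$ is a star. Two stars with at least two edges each, or one star with at least four edges, would give two moves $D_{ij}$ with disjoint supports. In view of (\ref{eq:excess}), only the stated graph remains.
\end{proof}

This graph has $2m-2$ non-isolated vertices, so the upper bound is already proved for $k<2d/3$. The next two subsections deal with $k=2d/3$. We denote the centre of the star by $c$ and its leaves by $1,2,3$. Let $E_1,\dots,E_m$ be the elementary moves, where $S(E_i)=\{c,i\}$ for $i\le3$. We also have the three moves $D_{12},D_{13},D_{23}$.

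\subsection{Exact orthogonality}

So far, all orthogonality relations hold only in the limit. For the elementary moves, we can make them exact.

\begin{lemma}\label{lem:plane}
Let $E$ be an elementary move with support $\{i,j\}$, and let $f=x_i-x_j$. Then $f$, $\Delta_i^1(E)$ and $\Delta_i^{-1}(E)$ span a plane. This plane is orthogonal to every displacement of every move that fixes $i$ and $j$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of displacements of the moves fixing $i$ and $j$. These moves include the elementary moves with support disjoint from $\{i,j\}$. They also include $D_{12},D_{13},D_{23}$ if $\{i,j\}$ is a matching edge, and the move on the other two leaves if $\{i,j\}$ is an edge of the star. So they use all the other $m-1$ edges, and one of them, say $D$, is free at some index $b\notin\{i,j\}$.

Consider the following $(m-1)+1+(k-3)=d-2$ vectors: one member of $\mathcal T$ whose direction tends to each of the other axes, the vector $w_b(D)$, and the vectors $x_l-x_b$ for $l\notin\{i,j,b\}$. Call them \emph{test vectors}. By Lemma~\ref{lem:bend}, the direction of $w_b(D)$ tends to $\widehat\rho_b$. The vectors $\rho_b$, $f$ and $x_l-x_b$ form a basis of $L$. Hence the limit directions of the test vectors, together with $f$ and $u_i(E)$, form a basis of $\bR^d$.

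Fix $t=\pm1$, and let $\overline\Delta_i,\overline\Delta_j$ be the projections of $\Delta_i^t(E),\Delta_j^t(E)$ to $f^\perp$. The vector $\delta^t=\delta_{ij}(X,X+\Delta^t(E))$ is the point closest to the origin on the line through $\overline\Delta_i$ and $\overline\Delta_j$. The angle between these two vectors tends to $\pi$, so
$$\delta^t=(1-\lambda)\overline\Delta_i+\lambda\overline\Delta_j\quad\text{for some }0<\lambda<1.$$
Every $\Gamma\in\mathcal T$ is orthogonal to $f$, being the difference of two points equidistant from $x_i$ and $x_j$. Thus
\begin{equation}\label{eq:cross}
\ip{\delta^t}{\Gamma}=(1-\lambda)\ip{\Delta_i^t(E)}{\Gamma}+\lambda\ip{\Delta_j^t(E)}{\Gamma},
\end{equation}
and both terms on the right are nonnegative by Lemma~\ref{lem:basic}(ii). Similarly, $f$, $\Delta_i^t(E)$ and $\Delta_j^t(E)$ are orthogonal to each $x_l-x_b$. So $\delta^t$ has a nonnegative inner product with every test vector.

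Suppose that $\delta^1$ or $\delta^{-1}$ is nonzero. By Definition~\ref{def:move}(d), both are nonzero, and their directions tend to $z$ and $-z$ for some unit vector $z$. Then $z$ is orthogonal to the limit directions of all test vectors. It is also orthogonal to $f$, and to $u_i(E)$ because $\delta^t\perp\overline\Delta_i-\overline\Delta_j$. This is impossible, so $\delta^{1}=\delta^{-1}=0$.

Now (\ref{eq:cross}) shows that $\Delta_i^{\pm1}(E)$ are orthogonal to $\mathcal T$. Hence $f$ and $\Delta_i^{\pm1}(E)$ lie in the orthogonal complement of the test vectors, which is a plane. They span it, since $u_i(E)\perp f$.
\end{proof}

\subsection{Excluding the star}

Three pairwise intersecting moves $D_{12},D_{13},D_{23}$ can avoid Lemma~\ref{lem:twofree} if each is free at a different leaf. We now use Lemma~\ref{lem:plane} to describe their displacements precisely enough to rule this out.

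For $e\in[m]$, let $\Pi_e$ be the plane of $E_e$ given by Lemma~\ref{lem:plane}, where we take $i=c$ if $e\le3$. Let $f_e$ be the corresponding vector $f$, and let $a_e$ be a unit vector in $\Pi_e$ orthogonal to $f_e$. The vectors $a_e$ tend to unit vectors on the $m$ axes. Put
$$W=(\Pi_4+\dots+\Pi_m)^\perp,\qquad N_0=N\cap W,\qquad N_1=N\cap N_0^\perp.$$
All displacements of $D_{12},D_{13},D_{23}$ lie in $W$, and so do the differences of $x_1,x_2,x_3$. The space $N_0$ has dimension three. Let $b_1,b_2,b_3$ be its basis with $\ip{b_i}{a_i}=1$ and $\ip{b_i}{a_j}=0$ for distinct $i,j\le3$. Then $b_i=a_i+o(1)$.

For $i\le3$, the vector $\rho_i$ is orthogonal to $f_4,\dots,f_m$. So there is a unique $r_i\in W\cap(\rho_i+N_1)$, and it satisfies $r_i=\rho_i+o(1)$ and $r_i\perp N_0$. Below, $\{i,j,l\}=\{1,2,3\}$ throughout. By uniqueness $r_j-r_l=x_l-x_j$, which is orthogonal to $a_i$. Hence we may define
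$$\tau_i=\ip{a_i}{r_j}=\ip{a_i}{r_l},\qquad \tau=\max_i|\tau_i|,\qquad \theta_{ij}=|\ip{b_i}{b_j}|.$$
All of these tend to zero. Let $\sigma$ be the largest scale and $\Lambda$ the largest length of a displacement in the moves $D_{12},D_{13},D_{23}$. Then $\sigma=o(\Lambda)$ and $\Lambda=o(1)$.

\begin{lemma}\label{lem:expansion}
Let $X+\Delta$ be one of the four cliques of $D_{ij}$, let $q=q(x_i+\Delta_i,x_j)$, and let $\mu=\max\{|\Delta_i|,|\Delta_j|\}$. Then, for some $\xi$ with $|\xi|=(1+o(1))|\Delta_i|$,
\begin{equation}\label{eq:expansion}
\Delta_i=\xi b_i+|\Delta_i|^2r_i-qr_j+\big(o(q)-\tau_j|\Delta_i|^2\big)b_j-\tau_l\big(|\Delta_i|^2-q\big)b_l.
\end{equation}
Consequently,
\begin{equation}\label{eq:crude}
\widehat\Delta_i=\pm(1+o(1))b_i+O(\mu)\qquad\text{and}\qquad q=O\big((\theta_{ij}+\mu)|\Delta_i||\Delta_j|\big),
\end{equation}
where the sign is opposite for the cliques with $t=1$ and $t=-1$.
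\end{lemma}
\begin{proof}
Since $\Delta_i\in W$, Lemma~\ref{lem:basic}(iii) shows that $\Delta_i-|\Delta_i|^2r_i+qr_j$ lies in $N\cap W=N_0$. Its coordinates in the basis $b_1,b_2,b_3$ are its inner products with $a_1,a_2,a_3$. As $\ip{r_j}{a_j}=o(1)$, it suffices for (\ref{eq:expansion}) to show that $\ip{\Delta_i}{a_l}=0$ and $\ip{\Delta_i}{a_j}=o(q)$.

The first equality follows from Lemma~\ref{lem:plane}, because $D_{ij}$ fixes $c$ and $l$. For the second, note that $D_{ij}$ fixes $c$ and $E_j$ fixes $i$. So $\Delta_i$ has a nonnegative inner product with both vectors $\widehat\Delta_c^{\pm1}(E_j)$. These lie in $\Pi_j$ and have the form $\pm(1+o(1))a_j+o(1)f_j$, with opposite signs. By Lemma~\ref{lem:basic}(iii) we have $|\ip{\Delta_i}{f_j}|=q/2$, and so $\ip{\Delta_i}{a_j}=o(q)$.

As $q\le2\mu|\Delta_i|$, all terms in (\ref{eq:expansion}) other than $\xi b_i$ are $O(\mu|\Delta_i|)$. This gives the size of $\xi$ and the first part of (\ref{eq:crude}). The second part follows by applying the first to both $i$ and $j$ in the inequality $q\le-2\ip{\Delta_i}{\Delta_j}$.
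\end{proof}

Next, we bound the error terms.

\begin{lemma}\label{lem:errors}
The product of any two of $\theta_{12},\theta_{13},\theta_{23}$ is $o(\Lambda)$. Moreover, $\tau=o(\Lambda)$.
\end{lemma}
\begin{proof}
Consider $\theta_{ij}$ and $\theta_{jl}$. By symmetry, we may assume that $s_j(D_{ij})=O(s_j(D_{jl}))$. Let $\Gamma$ be the longest displacement of $j$ in $D_{jl}$. By (\ref{eq:crude}), for one of $t=\pm1$ we have
$$\ip{\widehat\Delta_i^t(D_{ij})}{\widehat\Gamma}\le-(1-o(1))\theta_{ij}+O(\Lambda).$$
By Lemma~\ref{lem:basic}(ii) and (\ref{eq:crude}), the left side is at least $-O(\theta_{ij}+\Lambda)\,s_j(D_{ij})/|\Gamma|=-o(\theta_{ij}+\Lambda)$. Hence $\theta_{ij}=O(\Lambda)$, and $\theta_{ij}\theta_{jl}=o(\Lambda)$.

For the second claim, choose $i$ with $|\tau_i|=\tau$, and name the other two leaves so that $s_l(D_{jl})=O(s_j(D_{jl}))$. Then $D_{jl}$ is free at $j$. Write $s=s_j(D_{jl})$ and $w=w_j(D_{jl})$, so that $|w|=O(s)$ by Lemma~\ref{lem:bend}. Let $\beta_ib_i+\beta_jb_j+\beta_lb_l$ be the projection of $w$ to $N_0$. Applying Lemma~\ref{lem:expansion} to the displacements $\Delta_j^{\pm1}(D_{jl})$, we get
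\begin{equation}\label{eq:beta}
|\beta_i|\ge\tau s/3\qquad\text{and}\qquad|\beta_l|=O\big((\theta_{jl}+\sigma+\tau)s\big).
\end{equation}
The vector $w$ has a nonnegative inner product with $\widehat\Delta_i^{\pm1}(D_{il})$ by Lemma~\ref{lem:basic}(ii), and with $\widehat\Delta_j^{\pm1}(D_{jl})$ by its definition. So (\ref{eq:crude}) shows that $\ip{w}{b_i}$ and $\ip{w}{b_j}$ are both $O(\sigma s)$. Therefore
$$|\beta_i|=O\big(\sigma s+\theta_{ij}|\beta_j|+\theta_{il}|\beta_l|\big)\qquad\text{and}\qquad|\beta_j|=O\big(\sigma s+|\beta_i|+|\beta_l|\big).$$
Substituting the second bound into the first gives $|\beta_i|=O(\sigma s+(\theta_{ij}+\theta_{il})|\beta_l|)$. By (\ref{eq:beta}) and the first claim,
$$\tau=O\big(\sigma+(\theta_{ij}+\theta_{il})(\theta_{jl}+\sigma+\tau)\big)=o(\Lambda)+o(\tau),$$
and so $\tau=o(\Lambda)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
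Relabel the leaves so that a displacement $\Gamma$ of $2$ in $D_{23}$ has length $\Lambda$. By Definition~\ref{def:move}(b) and (\ref{eq:free}), the move $D_{23}$ is free at $2$. By Lemma~\ref{lem:twofree}, $D_{13}$ is not free at $1$, so it is free at $3$. By the same lemma, $D_{12}$ is not free at $2$. Hence $s_2(D_{12})=o(s_1(D_{12}))$.

Put $\eta=\ip{b_1}{\Gamma}/\Lambda$. Apply Lemma~\ref{lem:expansion} to $\Gamma$, and take the inner product of (\ref{eq:expansion}) first with $b_1$ and then with $r_1$. Using Lemma~\ref{lem:errors} and (\ref{eq:rho}), we get
\begin{align}
\theta_{12}&=O\big(|\eta|+\Lambda\theta_{13}(\theta_{23}+\Lambda)+\Lambda\tau\big)=O(|\eta|+\Lambda^2),\label{eq:theta}\\
\ip{r_1}{\Gamma}&=-(1+o(1))\Lambda^2/(2k).\label{eq:negative}
\end{align}
Let $X+\Delta$ be a clique of $D_{12}$ with $t=\pm1$. Write $p_1=|\Delta_1|$ and $p_2=|\Delta_2|$, so that $p_2=o(p_1)$ and $p_1\le\Lambda$, and let $q_{12},q_{21}$ be as in Lemma~\ref{lem:basic}. Since $\tau=o(\Lambda)$, the expansion (\ref{eq:expansion}) gives
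\begin{align*}
\Delta_1&=\xi_1b_1+p_1^2r_1+O(q_{12})+o(\Lambda p_1^2),\\
\Delta_2&=\xi_2b_2+p_2^2r_2+O(q_{21})+o(\Lambda p_2^2).
\end{align*}
The sign of $\xi_1$ changes with $t$, and we choose $t$ so that $\xi_1\eta\le0$.

We estimate $Q=q_{12}+q_{21}$ in two ways. By Lemma~\ref{lem:basic}(i), and since $r_1,r_2\perp N_0$,
$$Q=-2\ip{\Delta_1}{\Delta_2}=O\big(p_1p_2\theta_{12}+p_1^2p_2^2+\Lambda p_1^2p_2+p_1Q\big).$$
Absorbing the last term and using (\ref{eq:theta}), we obtain
\begin{equation}\label{eq:Qsmall}
Q=O\big(p_1p_2(|\eta|+\Lambda^2)\big)=o\big(p_1^2(|\eta|+\Lambda^2)\big).
\end{equation}
On the other hand, $D_{23}$ fixes $1$, so Lemma~\ref{lem:basic}(ii) and (\ref{eq:negative}) give
$$-\frac{q_{12}}2\le\ip{\Delta_1}{\Gamma}=-(1+o(1))p_1|\eta|\Lambda-(1+o(1))\frac{p_1^2\Lambda^2}{2k}+O(\Lambda q_{12}).$$
As $p_1\le\Lambda=o(1)$, this implies $Q\ge q_{12}\ge p_1^2(|\eta|+\Lambda^2)/(2k)$, contradicting (\ref{eq:Qsmall}).
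\end{proof}

\section{Constructions}\label{sec:constructions}

Both of our constructions are variants of that of Lenz. The first one lies on the sphere of radius $1/\sqrt2$.

\begin{proposition}\label{prop:lower1}
For $2\le k\le d$, we have $F_d(k,n)=\Omega_d(n^{\min\{k,d-k\}})$.
\end{proposition}
\begin{proof}
Let $r=\min\{k,d-k\}$. Since $2r+(k-r)\le d$, we can choose $r$ planes and $k-r$ lines through the origin, all pairwise orthogonal. On each line take one point of norm $1/\sqrt2$, and in each plane take $\Omega_d(n)$ points on a short arc of the circle of radius $1/\sqrt2$ about the origin. Points in different parts are at distance $1$, and points in the same part are closer. Every choice of one point from each part is a clique.
\end{proof}

The second construction combines one arc with several odd regular polygons. For $d=4$ and $k=3$, it is the configuration used in \cite{K,Sw}.

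\begin{proposition}\label{prop:lower2}
If $k\ge2$ and $2d/3<k\le d$, then $F_d(k,n)=\Omega_d(n^{d-k+1})$.
\end{proposition}
\begin{proof}
Here $k\ge2m-1$. Let $r=k-m\ge1$. Take $m-1$ of the sets $B_1,\dots,B_r$ to be regular polygons of diameter $1$, each with an odd number $\Omega_d(n)$ of vertices, and take the other $k-2m+1$ to be single points. Each polygon has as many diameters as vertices. The circumradius $R_i$ of $B_i$ is at most $1/\sqrt3$, so $t_i=\frac12-R_i^2$ is positive.

Let $z_1,\dots,z_r\in\bR^r$ be pairwise orthogonal with $|z_i|^2=t_i$. Let $H$ be their affine hull, and let $z_0$ be the point of $H$ closest to the origin. Let $B_0$ consist of $\Omega_d(n)$ points on a short arc of a circle of radius $R_0$, where $R_0^2=\frac12+|z_0|^2$. Since $|z_i-z_0|^2=t_i-|z_0|^2$ for $i\geq 1$, we have
$$|z_i-z_j|^2+R_i^2+R_j^2=1\qquad\text{for all }0\le i<j\le r.$$
Place each $B_i$ with its centre at $z_i$, so that the planes of the $m$ circles are orthogonal to each other and to $H$. This needs $(r-1)+2m=d$ dimensions. Points of different sets $B_i$ are at distance $1$, so the union has diameter $1$. A point of $B_0$, a diameter of each polygon and all the single points form a clique with $1+2(m-1)+(k-2m+1)=k$ vertices. There are $\Omega_d(n^m)$ such cliques.
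\end{proof}

Proposition~\ref{prop:lower1} completes the proof of Theorem~\ref{thm:main}. Together with the trivial bound $n^k$, the bound (\ref{eq:FK}) proved in Section~\ref{sec:patterns}, and Proposition~\ref{prop:lower2}, this also proves Theorem~\ref{thm:all}.

\section{Concluding remarks}

The threshold $2d/3$ has a simple meaning in terms of the graph $G$. To have many more than $n^{m-1}$ cliques, one needs an elementary move for each of the $m$ normal dimensions. At most one of these moves displaces a single vertex, and our analysis shows that together they need at least $2m-1$ vertices. The construction in Proposition~\ref{prop:lower2} realizes this with one loop and a matching.

Our upper bounds rely on Ramsey's theorem and on compactness, and they give no useful value of the implied constants. In particular, we do not determine the leading coefficient in Theorem~\ref{thm:main}. It would be interesting to find it, and to decide whether the extremal sets in this range are of Lenz type for large $n$, as Swanepoel \cite{Sw} showed for $k=2$ and $d\ge4$.

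\end{document}
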